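# The minimum distance of all polar Grassmann codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum distance of every symplectic, Hermitian and orthogonal Grassmann code, for subspaces of every dimension and over every finite field. In the Hermitian case we also classify the words of minimum weight.

## 1. Introduction

Let $V$ be a nondegenerate symplectic or orthogonal space over $K=\mathbb F_q$, or a nondegenerate Hermitian space over $K=\mathbb F_{q^2}$. An orthogonal space is hyperbolic, parabolic or elliptic. Put $s=|K|$ and $m=\dim V$, and let $n$ be the Witt index. We call a subspace *singular* if it is totally isotropic (totally singular in the orthogonal case).

For $1\le k\le n$, the *polar Grassmann code* $C_k(V)$ is obtained by evaluating all alternating $k$-forms on a fixed basis of each singular $k$-space. Its length is classical and its dimension is known [1, 8]. Finding its minimum distance amounts to finding the largest hyperplane section of the polar Grassmannian in its Plücker embedding.

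### Previous results

Nogin [14] found the minimum distance of ordinary Grassmann codes. For polar Grassmann codes, $k=1$ is classical, and the following cases were known.

- The case $k=2$ was solved for symplectic spaces [3], parabolic spaces [7, 4] and Hermitian spaces [5], by Cardinali and Giuzzi, partly with Kaipa and Pasini.
- The case $k=n=3$ was solved for parabolic spaces [2], symplectic spaces [3] and hyperbolic spaces [13]. For Hermitian spaces with $m=6$ it follows from the classification of De Bruyn and Pralle [12].

For general $k$ there were bounds [2, 3, 9]; see [6] for a recent survey. To my knowledge, no case with $k\ge4$ or with $3\le k<n$ was known.

### New results

Put $c=m-2k$ and $P_j=\prod_{i=1}^j(1-s^{1-2i})$, and let

$$
D=kc+\tbinom{k+1}2\ \text{ (symplectic)},\qquad D=kc+\tbinom k2\ \text{ (orthogonal)},\qquad D=2kc+k^2\ \text{ (Hermitian)}.
$$

**Theorem A.** *For every $V$ and every $1\le k\le n$, the minimum distance of $C_k(V)$ is $q^D\Delta$, where $\Delta$ is as follows.*

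1. *If $V$ is symplectic, then $\Delta=\prod_{i=1}^{\lfloor k/2\rfloor}(1-q^{-c-2i})$.*
2. *If $V$ is elliptic, then $\Delta=1-q^{-c/2}$ for $k=1$, and $\Delta=(1-q^{-c/2})(1-q^{-c/2-1})$ for $k\ge2$.*
3. *If $c\le2$, and $V$ is Hermitian or is hyperbolic or parabolic with $q$ odd, then*
$$
\Delta=P_{\lfloor k/2\rfloor}\ \ (c=0),\qquad \Delta=P_{\lfloor (k+1)/2\rfloor}\ \ (c=1),\qquad \Delta=\frac{P_{\lfloor k/2\rfloor+1}}{1-s^{-1}}\ \ (c=2).
$$
4. *In all other cases, $\Delta=1$ for even $c$, and $\Delta=1-s^{-(c+1)/2}$ for odd $c$.*

For example, the Lagrangian Grassmannian code of rank $2r$ has minimum distance $|\mathrm{Sp}_{2r}(q)|$.

Let $B$ be the form on $V$ (the polar form in the orthogonal case), linear in its first variable. After rescaling, $B(y,x)=\epsilon\overline{B(x,y)}$, where $\epsilon=1$ in the orthogonal case and $\epsilon=-1$ otherwise. Write $x^\flat=B(\cdot,x)$, and write $\iota_x$ for contraction with $x$. We omit wedge signs.

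For a 2-form $\omega$, let $\omega^{(r)}$ be the $2r$-form $(x_1,\dots,x_{2r})\mapsto\mathrm{Pf}(\omega(x_i,x_j))$. Given a hyperbolic basis $e_i,f_i$ of $V$, with $B(f_i,e_i)=1$, let $\xi_i,\eta_i$ be the dual basis and put $\omega=\sum\eta_i\xi_i$. A *Pfaffian word* is a nonzero multiple of $\omega^{(r)}$ or of $\eta_1\omega^{(r)}$, for some such basis. Related hyperplanes of Hermitian dual polar spaces were studied by De Bruyn [11].

**Theorem B.** *Let $V$ be Hermitian. The minimum weight words of $C_k(V)$ are:*

- *for $c\ge3$, the forms $a_1^\flat\cdots a_k^\flat$, where the $a_i$ span a $k$-space on which $B$ has rank $0$ ($c$ even) or rank $1$ ($c$ odd);*
- *for $c=0,2$, the Pfaffian words of degree $k$;*
- *for $c=1$, the forms $(\iota_w\Phi)|_V$, where $\Phi$ is a Pfaffian word of degree $k+1$ on the nondegenerate space $V\perp\langle w\rangle$.*

For $(m,k,q)=(5,2,2)$ this gives $693\cdot36=24948$ words, the number found by computer in [5].

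The earlier papers use the double count (2) below, together with classifications of 2-forms or of hyperplanes in rank three. We instead determine the structure of the set of vectors at which that count loses weight. Standard facts about classical groups and their geometries [15] are used freely.

## 2. Counting

The *support* of a $k$-form $\varphi$ is the set of singular $k$-spaces on which it is nonzero. Let $\delta(\varphi)$ be the size of the support divided by $q^D$. Write $\varphi\equiv\varphi'$ if $\varphi-\varphi'$ has empty support. In degree $0$ we put $\Delta=1$, and a nonzero constant has $\delta=1$.

For a nonzero singular vector $u$, the form $\iota_u\varphi$ induces a $(k-1)$-form $\varphi_u$ on $u^\perp/\langle u\rangle$. The type of the space and the value of $c$ are unchanged. Call $u$ *deep* if $\varphi_u\equiv0$, that is, if no member of the support contains $u$. Let $Z$ consist of $0$ and the deep vectors.

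Put $\kappa=1$ in the orthogonal case and $\kappa=q$ otherwise. Put $T=\kappa(s^k-1)s^{m-k-1}$. Let $\tau$ be the number of singular vectors in $X^\perp$, including $0$, where $X$ is a singular $k$-space.

**Lemma 1.** *Let $e\neq0$ be singular, and let $u$ range over nonzero singular vectors. Then*

$$
\delta(\varphi)=\operatorname*{avg}_{B(u,e)=1}\delta(\varphi_u)+q^{-D}\,\#\{X\text{ in the support}:X\subseteq e^\perp\},\tag{1}
$$

$$
\delta(\varphi)=\frac1T\sum_u\delta(\varphi_u).\tag{2}
$$

*The sum in (2) has exactly $T+\tau-|Z|$ nonzero terms.*

*Proof.* Passing from $(m,k)$ to $(m-2,k-1)$ divides $q^D$ by $\kappa s^{m-k-1}$. There are $\kappa s^{m-2}$ singular vectors $u$ with $B(u,e)=1$, and each singular $k$-space not in $e^\perp$ contains $s^{k-1}$ of them. This gives (1). Counting all incident pairs $(u,X)$ gives (2).

Finally, each coset of a singular $k$-space $X$ outside $X^\perp$ contains $\kappa s^{k-1}$ singular vectors. So $V$ has $T+\tau$ singular vectors. ∎

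Let $(e,f)$ be a hyperbolic pair, with $B(f,e)=1$, and put $V'=\langle e,f\rangle^\perp$. Write vectors as $v=\xi(v)e+\eta(v)f+v'$ with $v'\in V'$, so that $\eta=e^\flat$. There are unique forms $\alpha,\psi,\psi',\beta$ on $V'$ with

$$
\varphi=\alpha+\eta\psi+\xi\psi'+\eta\xi\beta .
$$

Here $\psi$ and $\psi'$ are identified with $\varphi_f$ and $\varphi_e$. For each $x\in V'$ there are $\kappa$ scalars $t$ such that $f+x+te$ is singular. Each gives an isometry

$$
E_x:\quad e\mapsto e,\qquad f\mapsto f+x+te,\qquad y\mapsto y-\epsilon B(y,x)e\quad(y\in V').
$$

It satisfies $E_x^*\eta=\eta$ and $E_x^*\xi=\xi+t\eta-\epsilon x^\flat$. For forms $\gamma$ on $V'$ it satisfies $E_x^*\gamma=\gamma+\eta\,\iota_x\gamma$. Hence, if $\psi'=0$,

$$
E_x^*\varphi=\varphi+\eta(\iota_x\alpha-\epsilon x^\flat\beta).\tag{3}
$$

**Lemma 2.** *If $\psi'=0$, then*

$$
\delta(\varphi)=\operatorname*{avg}_{x\in V'}\delta(\psi+\iota_x\alpha-\epsilon x^\flat\beta)+s^{-k}\delta(\alpha),\tag{4}
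$$

*where the right side is computed on $V'$. Consequently:*

*(a) The "cones" $\eta\psi$ and $\xi\psi$ satisfy $\delta(\eta\psi)=\delta(\xi\psi)=\delta(\psi)$.*

*(b) If $e$ and $f$ are deep (a "deep pair"), then $\varphi\equiv\alpha+\eta\xi\beta$.*

*(c) $\delta(\eta\psi+\eta\xi\beta)\ge\delta(\eta\xi\beta)$.*

*Proof.* Formula (3) evaluates the average in (1). For the last term, each singular $k$-space of $V'$ has $s^k$ lifts to $e^\perp$, and passing from $(m,k)$ to $(m-2,k)$ divides $q^D$ by $s^{2k}$. This proves (4), and (a) and (b) follow.

For (c), evaluate $\psi-\epsilon x^\flat\beta$ on a fixed singular $(k-1)$-space. The result is an $\mathbb F_q$-affine function of $x$, which has at most as many zeros as its linear part. ∎

Suppose $\Pi_1,\dots,\Pi_r$ are mutually orthogonal planes spanned by deep pairs. Put $\omega_i=\eta_i\xi_i$ and $\omega_I=\prod_{i\in I}\omega_i$. Applying (b) repeatedly gives

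$$
\varphi\equiv\sum_I\omega_I\theta_I,\qquad\text{with each }\theta_I\text{ a form on }(\Pi_1+\dots+\Pi_r)^\perp.\tag{5}
$$

Call $V$ *faithful* if it is Hermitian, or orthogonal with $q$ odd. The next lemma is known [1, 8].

**Lemma 3.** *If $V$ is faithful, $k\le n$ and $\varphi\equiv0$, then $\varphi=0$.*

*Proof.* By induction on $k$, we have $\psi=\psi'=0$ and $\iota_x\alpha-\epsilon x^\flat\beta=0$ for all $x$. In the Hermitian case the two terms are respectively linear and semilinear in $x$. In the orthogonal case, exchanging $e$ and $f$ changes the sign of $\beta$. In both cases the two terms vanish separately, so $\alpha=\beta=0$. ∎

We say that $\varphi$ *has a linear factor* if $\varphi\equiv\lambda\gamma$ for some linear form $\lambda$.

**Lemma 4.** *Let $V$ be Hermitian or orthogonal, and let $H=\ker\lambda$ be a nondegenerate hyperplane. Then $\delta(\lambda\gamma)=\rho\,\delta(\gamma|_H)$, where*

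$$
\rho=\begin{cases}1+(-1)^cq^{-c-1}&V\text{ Hermitian},\\ 1\pm q^{-c/2}&V\text{ hyperbolic, resp. elliptic},\\ 1\mp q^{-(c+1)/2}&V\text{ parabolic, }H\text{ hyperbolic, resp. elliptic}.\end{cases}
$$

*Let $\Delta_H$ be the value of $\Delta$ for $(H,k-1)$. Then $\rho\Delta_H\ge\Delta$. Equality holds if $V$ is elliptic, or if $c$ is odd and $H$ is not elliptic. The inequality is strict if $V$ is Hermitian and $c$ is even.*

*Proof.* A singular $k$-space $X$ is in the support exactly when $X\not\subseteq H$ and $\gamma$ is nonzero on $Y=X\cap H$. For a given $Y$, these $X$ correspond to the singular points of the $(c+2)$-space $Y^\perp/Y$ lying off a hyperplane of the same type as $H$.

A nondegenerate Hermitian $d$-space has $q^{2d-1}+(-1)^d(q-1)q^{d-1}$ singular vectors. A nondegenerate orthogonal $d$-space has $q^{d-1}+\varepsilon(q-1)q^{d/2-1}$, with $\varepsilon=1,0,-1$ for the three types. So there are $\rho q^{2c+1}$, respectively $\rho q^c$, choices of $X$. This proves the formula.

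The equalities can be read off from the definition of $\Delta$. If $c=0$ and $V$ is faithful, then $\Delta_H=\Delta$ and $\rho>1$. The remaining cases follow from $(1+q^{-j})(1-q^{-j-1})\ge1$, which holds for $j\ge0$ and is strict for $j\ge1$. ∎

## 3. Words of weight $q^D\Delta$

**The symplectic case.** For even $k$, take a nondegenerate $k$-space $A$ and a volume form on $V/A^\perp$. Its support consists of the graphs of the linear maps $A\to A^\perp$ that change the sign of $B$. There are $|\mathrm{Sp}_{k+c}(q)|/|\mathrm{Sp}_c(q)|=q^D\Delta$ such maps. For odd $k$, take a cone.

**Case 3 with $c=0$ or $2$.** Let $d_c(r)=\delta(\omega^{(r)})$ in dimension $4r+c$. Write $\omega=\eta\xi+\omega'$, so that $\alpha=\omega'^{(r)}$ and $\beta=\omega'^{(r-1)}$. For $x=\sum(a_ie_i+b_if_i)\in V'$,

$$
\iota_x\alpha-\epsilon x^\flat\beta=\Big(\sum_i(b_i-\bar b_i)\xi_i-(a_i+\epsilon\bar a_i)\eta_i\Big)\omega'^{(r-1)}.
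$$

The bracket vanishes for a proportion $s^{1-m/2}$ of the vectors $x$. Otherwise an isometry preserving $\omega'$ turns it into a multiple of one $\eta_i$: use $\mathrm{Sp}_{m-2}(q)$ in the Hermitian case and $\mathrm{GL}_{m/2-1}(q)$ in the orthogonal case. The displayed form is then a cone with $\delta=d_c(r-1)$. By (4),

$$
d_0(r)=(1-s^{1-2r})d_0(r-1),\qquad d_2(r)=(1-s^{-2r})d_2(r-1)+s^{-2r}d_0(r).
$$

Hence $d_0(r)=P_r$ and $d_2(r)=P_{r+1}/(1-s^{-1})$. Pfaffian words of odd degree are cones over these. So all Pfaffian words have $\delta=\Delta$ in these cases.

**The other cases.** In case 4 with $c$ even, take the iterated cone $\eta_1\cdots\eta_k$. The equalities in Lemma 4 then supply words for all odd $c$, and after that for elliptic spaces.

## 4. The structure of the deep set

Call $\varphi\not\equiv0$ *reduced* if $Z^\perp$ contains no nonzero singular vector. A subspace $W$ is *nondegenerate* if $W\cap W^\perp$ contains no nonzero singular vector. For orthogonal spaces with $q$ even, this allows a one-dimensional radical.

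Given a deep pair $(e,f)$, replace $\varphi$ by $\alpha+\eta\xi\beta$. Define $\mathbb F_q$-subspaces of $V'$ by

$$
L=\{x:\iota_x\alpha-\epsilon x^\flat\beta\equiv0\},\qquad L'=\{x:\iota_x\alpha+x^\flat\beta\equiv0\}.
$$

The *component* of $(e,f)$ is the $K$-span $W=\langle e,f,L,L'\rangle$.

**Proposition 5.** *Let $\varphi$ be reduced. There are mutually orthogonal nondegenerate components, each spanned by deep vectors, such that every deep vector lies in exactly one of them. Each component $W$ is of one of two kinds.*

- ***Full.*** *Here $L=W\cap V'$, every singular vector of $W$ lies in $Z$, and $\dim W\le m-k$. If $V$ is faithful and $\dim W>k$, then $\varphi$ is a form on $V/W$.*
- ***Thin.*** *Here $V$ is faithful and $W$ has a hyperbolic basis $e_1,f_1,\dots,e_b,f_b$ with $b\ge2$. With $\omega=\sum\eta_i\xi_i$,*
$$
\varphi=\sum_j\omega^{(j)}\theta_j,\qquad\text{with each }\theta_j\text{ a form on }W^\perp.\tag{6}
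$$
*In the Hermitian case, $|L|=q^{2b-2}$. In the orthogonal case, $Z\cap W=\langle e_1,\dots,e_b\rangle\cup\langle f_1,\dots,f_b\rangle$.*

*Proof.* By (3), a singular vector $f+x+te$ is deep if and only if $x\in L$. In that case $E_x^*\varphi\equiv\varphi$, so $E_x$ preserves $Z$.

Similarly, the isometry given by $f\mapsto f$, $e\mapsto e+x+tf$ and $y\mapsto y-B(y,x)f$ pulls $\varphi$ back to $\varphi+\xi(\iota_x\alpha+x^\flat\beta)$. So a singular vector $e+x+tf$ is deep if and only if $x\in L'$.

Let $y\in V'$ be singular, and let $x\in L$ satisfy $B(y,x)\ne0$. Applying $E_x$ shows that

$$
y\text{ is deep}\iff y/B(y,x)\in L'.\tag{7}
$$

The same holds with $L$ and $L'$ exchanged.

It follows that $W$ is spanned by the deep vectors not orthogonal to $\langle e,f\rangle$, and that $Z\subseteq W\cup W^\perp$. Hence $W\cap W^\perp\subseteq Z^\perp$, so $W$ is nondegenerate.

Since $\varphi$ is reduced, every deep vector belongs to a deep pair. If the vector lies outside $W$, then that pair and its component lie in $W^\perp$. Repeating this gives the decomposition. It remains to describe each $W$.

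Suppose first that $L=L'$ and that this is a $K$-subspace. By (7) and nondegeneracy, all singular vectors of $W$ lie in $Z$. Members of the support therefore meet $W$ trivially, so $\dim W\le m-k$. This situation always occurs if $V$ is not faithful, because then $K=\mathbb F_q$ and $-\epsilon=1$.

Now let $V$ be faithful. By Lemma 3, the congruences defining $L$ and $L'$ are equalities.

*Suppose $L\cup L'$ contains a nonsingular vector $x$.* Since $\iota_x(x^\flat\chi)+x^\flat\iota_x\chi=B(x,x)\chi$, a form killed by both $\iota_x$ and $x^\flat$ is zero. Apply this first to $\iota_x\alpha=\pm x^\flat\beta$, and then to $\iota_y\alpha=\pm y^\flat\beta$ for $y\in L\cup L'$. We obtain

$$
L=L'=\{y:\iota_y\alpha=0=y^\flat\beta\},
$$

which is a $K$-subspace. This description also holds if $L=L'=0$. In either case $\iota_w\alpha=0$ and $w^\flat\eta\xi\beta=0$ for all $w\in W$. If $\dim W>k$, the second equation forces $\beta=0$, so $\varphi=\alpha$ is a form on $V/W$. Thus $W$ is full.

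*Suppose instead that $L\cup L'$ is nonzero and consists of singular vectors.*

In the Hermitian case $L=L'$. On $W_0=\mathbb F_qe+\mathbb F_qf+L$, the form $B$ is alternating, $\mathbb F_q$-valued and nondegenerate. A symplectic basis of $W_0$ is a hyperbolic basis of $W$, and $W_0\subseteq Z$ by the criteria above.

In the orthogonal case, $S=\langle e,L'\rangle$ and $S'=\langle f,L\rangle$ are singular and span the nondegenerate space $W$. So they are dual to each other, and the criteria above give $Z\cap W=S\cup S'$.

In both cases $W$ has a hyperbolic basis in which all $e_i$, $f_i$ and $e_i+e_j$ ($i\neq j$) are deep. Expand $\varphi$ as in (5). For the pair $(e_i,f_i)$, the condition $e_j\in L'$ says that $\theta_{I\cup\{i\}}=\theta_{I\cup\{j\}}$ whenever $i,j\notin I$. So $\theta_I$ depends only on $|I|$, which is (6). ∎

## 5. The induction and the symplectic case

We prove that $\delta(\varphi)\ge\Delta$ for $\varphi\not\equiv0$ by induction on $m$, for all types at once. Let $\Delta'$ be the value of $\Delta$ for $(V',k-1)$, so that $\Delta\le\Delta'\le1$. The bound holds in each of the following situations.

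**(R1) $\varphi$ is not reduced.** Apply (1) with $e\in Z^\perp$. Every term in the average is at least $\Delta'$.

**(R2) $|Z|\le\tau$.** Apply (2).

**(R3) $V$ is Hermitian or orthogonal, $V^\perp=0$, and $\varphi$ has a linear factor.** If the factor has nondegenerate kernel, use Lemma 4. Otherwise $\varphi\equiv\eta\psi+\eta\xi\beta$ for some hyperbolic pair. If $\eta\xi\beta\equiv0$, then $\varphi$ is a cone. If not, Lemma 2(c) lets us replace $\varphi$ by $\eta\xi\beta$. This form has the factor $w^\flat$ for any nonsingular $w\in\langle e,f\rangle$, so Lemma 4 applies.

A $k$-form on a space of dimension at most $k+1$ is decomposable. So Proposition 5 gives the following bound when $V$ is faithful and $\varphi$ is reduced and has no linear factor:

$$
\dim W\le M:=\max(k,\,m-k-2)\quad\text{for every full component }W.\tag{8}
$$

**The symplectic case.** Let $\varphi$ be reduced. Then $V$ is the orthogonal sum of the components, and all their nonzero vectors are deep. By (5), $k$ is even.

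The dimensions $a_i$ of the components satisfy $a_i\le m-k$ and $\sum a_i=m$. By convexity,

$$
|Z|=1+\sum_i(q^{a_i}-1)\le q^{m-k}+q^k-1.
$$

Here $\tau=q^{m-k}$ and $T=(q^k-1)q^{m-k}$. So (2) gives $\delta(\varphi)\ge(1-q^{-c-k})\Delta'=\Delta$.

## 6. The Hermitian case

**The case $c\ge2$.** We may assume that $\varphi$ is reduced and has no linear factor. Take a deep pair, with component $W$. Then $\varphi=\alpha+\eta\xi\beta$ with $\alpha\neq0$. All Hermitian values of $\Delta$ exceed $1/2$, so $\delta(\alpha)>1/2$ by Lemma 3 and induction.

If $W$ is full, then $|V'/L|\ge s^{k+2}$ by (8). If $W$ is thin, then

$$
|V'/L|=q^{2k+(c-2)+(m-\dim W)}.
$$

When $W=V$ is thin and $c=2$, formula (6) shows that $\varphi$ is a Pfaffian word, so $\delta(\varphi)=\Delta$. In every other case $|V'/L|\ge q^{2k+1}$, and (4) gives

$$
\delta(\varphi)>(1-q^{-2k-1})\Delta'+\tfrac12q^{-2k}\ge\Delta'.\tag{9}
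$$

**The cases $c=0,1$.** Let $m=2k$. We use the $\mathbb F_q$-structure on $\bigwedge^kV$, due to Cooperstein [10].

The Hodge operator $*$ is a semilinear bijection of $\bigwedge^kV$ that sends the Plücker point of $U$ to that of $U^\perp$. Its square fixes all Plücker points, so it is a scalar. This scalar commutes with $*$, so it lies in $\mathbb F_q$. After rescaling, $*^2=1$. Call $\varphi$ *real* if $\varphi(*p)=\overline{\varphi(p)}$ for all $p$.

Each singular $k$-space has a $*$-fixed Plücker vector. Write a form as $\varphi_1+\vartheta\varphi_2$, with $\varphi_1,\varphi_2$ real and $\vartheta\notin\mathbb F_q$. Its support is the union of their supports. If $\varphi_1,\varphi_2$ are independent, some nonzero $\mathbb F_q$-combination has strictly smaller support. So every minimum weight word is a multiple of a real form.

**Lemma 6.** *Let $m=2k$ and let $w$ be nonsingular. Then $\varphi\mapsto(\iota_w\varphi)|_{w^\perp}$ is a bijection from the real $k$-forms on $V$ to the $(k-1)$-forms on $w^\perp$, and it preserves $\delta$.*

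*Proof.* Each singular $k$-space meets $w^\perp$ in a singular $(k-1)$-space $Y$. The $k$-spaces between $Y$ and $Y^\perp$ form a $*$-stable projective line. Its $q+1$ fixed points are the singular ones.

A real form that is nonzero on this line has its unique zero at a fixed point. It is therefore nonzero on $Y+\langle w\rangle$ and on exactly $q$ singular $k$-spaces through $Y$. So contraction divides the weight by $q$, while $D$ drops from $k^2$ to $k^2-1$.

In particular the map is injective. Both spaces have $\mathbb F_q$-dimension $\binom{2k}k$. ∎

Let $\varphi\ne0$ be real. If it has no deep pair, (R1) applies. Otherwise $\varphi=\alpha+\eta\xi\beta$ and $k\ge2$. Choose a nonsingular $w\in\langle e,f\rangle$, so that $\iota_w\varphi=\iota_w(\eta\xi)\,\beta$. Lemmas 6 and 4 give

$$
\delta(\varphi)=(1-q^{-2})\,\delta(\beta).\tag{10}
$$

The form $\beta$ has degree $k-2$ and $c=2$. By induction, $\delta(\varphi)\ge P_{\lfloor k/2\rfloor}$. This settles $c=0$.

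That argument used the induction hypothesis only two dimensions down. So when $c=1$ we may apply it to $V\perp\langle w\rangle$ in degree $k+1$. Lemma 6 then gives $\delta\ge P_{\lfloor(k+1)/2\rfloor}$ on $V$.

## 7. Orthogonal spaces in characteristic two

In this section $V$ is orthogonal, $q$ is even and $\varphi$ is reduced. All components are full. Put $F_w\chi=w^\flat\,\iota_w\chi$.

**Lemma 7.** *If $\chi\equiv0$, then $F_w\chi\equiv0$ for all $w\in V$. If $w$ lies in a component, then $F_w\varphi\equiv0$. Formula (5) holds for any mutually orthogonal planes $\Pi_i$ on which $B$ is nondegenerate, each contained in a component, with $\omega_i=B|_{\Pi_i}$.*

*Proof.* Let $Q$ be the quadratic form. If $Q(w)\ne0$, the reflection in $w$ acts on forms as $1+F_w/Q(w)$. If $Q(w)=0$, the value of $F_w\chi$ on a singular space $X$ is zero or is a multiple of the value of $\chi$ on the singular space $\langle w,X\cap w^\perp\rangle$. This proves the first claim.

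The alternating form $B=\eta\xi+B|_{V'}$ vanishes on singular subspaces. So for a deep pair we may absorb $\eta\xi\beta$ into $\alpha$ and assume $\varphi=\alpha$. For $x\in L$, the form $\chi=\iota_x\alpha$ satisfies $\eta\chi\equiv\xi\chi\equiv0$. Since $E_x^*(\xi\chi)=(\xi+t\eta+x^\flat)\chi$, we also have $x^\flat\chi\equiv0$. Hence $F_w\varphi=w^\flat\chi\equiv0$ for all $w\in x+\langle e,f\rangle$.

Finally, let $x,y$ lie in a component, with $B(x,y)=1$. The operator $F_{x+y}+F_x+F_y=x^\flat\iota_y+y^\flat\iota_x$ projects onto the monomials of degree one in $x^\flat,y^\flat$. So these monomials may be deleted from $\varphi$, which gives (5). ∎

**The parabolic case.** Here $Z^\perp$ is the one-dimensional space $V^\perp$, since any larger space contains a nonzero singular vector. So $V$ is the orthogonal sum of $V^\perp$ and planes as in Lemma 7. Apply (5).

If $k$ is odd, then $\varphi$ has a linear factor whose kernel is the sum of these planes, and Lemma 4 applies.

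If $k$ is even, then $\varphi$ is equivalent to a form on the symplectic space $V/V^\perp$. Projection to that space is a bijection on singular $k$-spaces and preserves $D$. The symplectic case gives

$$
\delta(\varphi)\ge\prod_{i\ge1}(1-q^{1-c-2i})\ge1-\tfrac43q^{-c-1}\ge\Delta .
$$

For even $m$ we need one more lemma. It shows in particular that (8) also holds in this setting.

**Lemma 8.** *Let $m$ be even, and let $W$ be a component with $\dim W\ge k$. Then $\varphi$ is equivalent to a form on $V/W$.*

*Proof.* Extend scalars to the algebraic closure $\bar K$, and regard $(V,B)$ as a symplectic space. Let $\mathcal I$ be the variety of independent, pairwise orthogonal $k$-tuples. It is a single $\mathrm{Sp}(V)$-orbit, so it is irreducible.

*Step 1: invariance.* Let $\mathcal N$ be the $\bar K$-span of the $k$-forms $\chi\equiv0$. Since $F_w$ is quadratic in $w$, Lemma 7 gives $F_w\mathcal N\subseteq\mathcal N$ for all $w\in V$, and $F_w\varphi\in\mathcal N$ for all $w\in W$.

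Transvections with centre $w$ act as $1+tF_w$, so $\mathcal N$ is $\mathrm{Sp}(V)$-stable. Its members vanish at one point of $\mathcal I$, hence at all points. Therefore $\varphi|_{\mathcal I}$ is invariant under all transvections with centre in $W$.

*Step 2: an open set.* Let $\mathcal I^\circ\subseteq\mathcal I$ consist of the tuples whose span meets $W^\perp$ trivially. To see that it is nonempty, note that $W$ and $W^\perp$ both have dimension at least $k$. Let $Y$ be isotropic of dimension less than $k$, meeting both trivially. Then $Y^\perp\cap W$ and $Y^\perp\cap W^\perp$ are not contained in $Y$. So $Y^\perp$ lies in neither $Y+W^\perp$ nor $Y+W$, and $Y$ can be enlarged.

*Step 3: $\varphi$ is constant on the fibres of the projection $\pi:\mathcal I^\circ\to(V/W)^k$.* Let $x,x'$ lie in one fibre, with $x_j=x_j'$ for $j<i$. Put $W_*=W\cap\langle x_1,\dots,x_{i-1}\rangle^\perp$. Then $x_i'-x_i\in W_*$, and neither $x_i$ nor $x_i'$ is orthogonal to $W_*$.

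Choose $y\in x_i+W_*$ orthogonal to neither of them. Transvections with centres $y-x_i$ and $x_i'-y$ move $x_i$ to $y$ and then to $x_i'$. They fix the earlier entries and preserve the fibre. Induction on $i$ proves the claim. So $\varphi=g\circ\pi$ for a function $g$ on $U=\pi(\mathcal I^\circ)$.

*Step 4: multilinearity.* Fix all entries but one of a tuple in $\mathcal I^\circ$, and let $Y$ be their span. The remaining entry may be any vector of $Y^\perp\setminus(Y+W^\perp)$, and $Y^\perp$ maps onto $V/W$. The form $\varphi$ is linear in this entry, and it vanishes on $Y^\perp\cap W$ by Step 3.

Thus, when one entry varies, each point of $U$ lies in a dense open subset of $V/W$ on which $g$ is defined and linear. Any two such subsets meet densely, so $g$ is linear in each entry separately. Varying the entries in turn shows that $U$ is dense. Being constructible, $U$ contains a dense open set $U_0$.

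Choose $k$ bases of $V/W$ whose Cartesian product lies in $U_0$. Let $\mu$ be the multilinear form that agrees with $g$ on this product. Expanding one entry at a time gives $g=\mu$ at a general point, so $\varphi=\mu$ on $\mathcal I$. As $\varphi$ transforms under $\mathrm{GL}_k$ by the determinant, so does $\mu$. Hence $\mu$ is alternating.

Applying a $K$-linear projection $\bar K\to K$ to the coefficients of $\mu$ gives the required form over $K$. ∎

## 8. The remaining orthogonal cases

Let $V$ be orthogonal with $V^\perp=0$. Let $\varphi$ be reduced and without a linear factor. Then $k\ge2$, and (8) holds.

For a component, let $a$ be its dimension, $b=\lfloor a/2\rfloor$, and $z$ its number of deep vectors. There are at most $n$ components, and $\sum b\le\lfloor m/2\rfloor$. By (R2), we are done whenever $\sum z<\tau$.

A thin component has $z=2(q^b-1)$ and requires $q\ge3$. A full component has $z=q^{a-1}-1$ for odd $a$, and $z\le(q^b-1)(q^{b-1}+1)$ for even $a$. So for a full component, $z/q^{a-1}$ is less than $1$ for odd $a$, at most $32/27$ for $a=4$, and less than $5/4$ for even $a\ge6$. Checking $a=2,3$ directly, we get

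$$
\frac zb<\frac{3q^{a-1}}{a+1}\quad(a\ge4),\qquad\qquad \frac zb\le h(a):=\frac{3q^a}{2(a+1)}\quad(a\ge2)\tag{11}
$$

for full components. The function $h$ is increasing.

### 8.1 The case $k<n$

Here $M=m-k-2$, and there are two possibilities.

- If $c=2$, then $V$ is hyperbolic, $m/2=M+1$ and $\tau=(2q-1)q^M$.
- If $c\ge3$, then $\lfloor m/2\rfloor\le M$ and $\tau\ge\frac34q^{M+1}$.

If all components are full, then $\sum z\le\lfloor m/2\rfloor h(M)<\tau$ in both cases.

Otherwise $q\ge3$. If $c=2$ and $V$ itself is a thin component, then $\varphi$ is a Pfaffian word and $\delta(\varphi)=\Delta$. In all other cases thin components have $b\le M$, so every component has $z/b<2q^M/M$. This gives $\sum z<3q^M<\tau$ for $c=2$, and $\sum z<2q^M<\tau$ for $c\ge3$.

### 8.2 The case $k=n$

Now $\tau=q^k$, $M=k$ and $\sum b\le k+1$. We first deal with three kinds of large component.

**(i) A thin component $W$ with $b=k$.** Then $W^\perp$ is anisotropic, of dimension $c\le2$. Since $\varphi$ has no linear factor, (6) forces $k=2r$ and $\varphi=\lambda(\omega+\theta)^{(r)}$, where $\lambda\ne0$ and $\theta$ is a 2-form on $W^\perp$.

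Members of the support meet $\langle e_1,\dots,e_k\rangle$ trivially. The singular $k$-spaces with this property are those having a basis

$$
x_i=f_i+v_i+\sum_jt_{ij}e_j,\qquad v_i\in W^\perp,\qquad t_{ij}+t_{ji}=-B(v_i,v_j).
$$

There are $q^D$ of them. For fixed $v_i$, the matrix $\omega(x_i,x_j)=t_{ji}-t_{ij}$ runs once through all alternating matrices. So $\delta(\varphi)$ is the proportion of alternating $2r\times2r$ matrices that are invertible, namely $P_r$.

This equals $\Delta$ for $c=0,1$. For $c=2$ we have $P_r\ge(1-q^{-1})(1-q^{-2})=\Delta$.

**(ii) A thin component $W$ with $b=k-1\ge2$.** Then $W^\perp$ has Witt index one, so there is at most one other component. It is full, with $a\le\min(k,4)$. Its value of $z$ is $2(q-1)$, $q^2-1$ or $(q-1)(q^2+1)$ for $a=2,3,4$ respectively, and this is less than $q^{k-1}$. Hence $\sum z<3q^{k-1}\le\tau$.

**(iii) $q=2$ and a component $W$ with $a=k$.** We show that this cannot occur. By Lemma 8 we may take $\varphi$ to be a form on $V/W$. It has no linear factor, so $\dim V/W=k+2$. For the same reason the alternating pairing $(\lambda,\mu)\mapsto\lambda\mu\varphi$ on $(V/W)^*$ has no radical. So $k=2r$ is even, and $V=W\perp A$ with $A=W^\perp$.

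Since $Z^\perp$ is anisotropic, $B$ has rank at least $m-2$ on $\langle Z\rangle$. So $A$ is an orthogonal sum of planes $\Pi_0,\dots,\Pi_r$, of which $\Pi_1,\dots,\Pi_r$ lie in components. As $k$ is even, deleting monomials as in Lemma 7 gives

$$
\varphi\equiv\sum_{i=0}^r\lambda_i\prod_{j\ne i}\omega_j,\qquad\lambda_i\in\mathbb F_2.
$$

If some $\lambda_i=0$, then $\omega_i$ divides this form, which gives a linear factor. Otherwise $\varphi\equiv(B|_A)^{(r)}\equiv(B|_W)^{(r)}$, because $B$ vanishes on singular subspaces. The last form is a volume form on $W$, so again there is a linear factor. This is a contradiction.

**The general count.** Assume that none of (i)–(iii) occurs.

If $k\le3$, there are at most $k$ components, and all are full. For $q\ge3$ we get $\sum z\le4(q-1)<q^2$ when $k=2$, and $\sum z\le3(q^2-1)<q^3$ when $k=3$. For $q=2$ we have $2\le a\le k-1$, so $k=3$ and $\sum z\le6<8$.

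If $k\ge4$, every component has $z/b<q^k/(k+1)$:

- for a full component with $a\le k-1$, because $h(k-1)<q^k/(k+1)$;
- for a full component with $a=k$, by the first bound in (11), since $q\ge3$;
- for a thin component, because $z/b<2q^{k-2}/(k-2)$ and $q\ge3$.

Summing gives $\sum z<q^k=\tau$. This completes the induction. Together with Section 3, it proves Theorem A. ∎

## 9. Proof of Theorem B

The listed words have minimum weight by Section 3 and Lemma 6. Conversely, let $\varphi$ have minimum weight.

**The case $c\ge2$.** We use induction on $k$. If $\varphi$ is not reduced, then equality in (R1) forces it to vanish on all singular $k$-spaces in some $e^\perp$. By Lemma 3, $\alpha=\psi'=0$, so $\varphi$ has the factor $\eta$. If $\varphi$ is reduced and has no linear factor, the strict inequality (9) shows that $c=2$ and that $\varphi$ is a Pfaffian word. So we may assume that $\varphi$ has a linear factor.

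Suppose $\varphi=w^\flat\gamma$ with $w$ nonsingular. By Lemma 4, $c$ is odd and $\gamma$ has minimum weight on $w^\perp$. By induction, $\varphi$ has the stated rank one form.

Otherwise $\varphi=\eta\psi+\eta\xi\beta$. If $\beta\ne0$, then $\eta\xi\beta$ has minimum weight by Lemma 2(c). By the previous paragraph it has the rank one form, which is impossible because $e^\flat$ and $f^\flat$ both divide it. So $\varphi$ is a cone over a minimum weight word, and $\Delta=\Delta'$. For $c=2$ this equality forces $k$ to be odd. Induction finishes this case.

**The case $c=0$.** We may take $\varphi$ real. For $k=1$, a nonzero real form vanishes on a singular vector $e$, so it is a multiple of $e^\flat$. Let $k\ge2$. Since $\delta(\varphi)\le\Delta'$, formula (2) gives $|Z|\ge\tau=s^k$.

If there were no deep pair, $Z$ would be a singular $k$-space. Polarizing the identity $u^\flat\iota_u\varphi=0$ would give $v^\flat\iota_u\varphi=0$ for all $u,v\in Z$, and hence $\iota_u\varphi=0$. Then $\varphi$ would be an iterated cone, with $\delta=1>\Delta$.

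So there is a deep pair, and $\varphi=\alpha+\eta\xi\beta$. By (10) and the case $c=2$, the form $\beta$ is a Pfaffian word. Extend it to a Pfaffian word $\alpha_0+\eta\xi\beta$ on $V$, where $\alpha_0\ne0$. Isometries of $\langle e,f\rangle$ then give $q+1$ pairwise nonproportional Pfaffian words $\alpha_0+\zeta\eta\xi\beta$, with $\zeta^{q+1}=1$.

Each of these has minimum weight, so each has $q-1$ nonzero real multiples. For a nonsingular $w\in\langle e,f\rangle$, contraction maps these $q^2-1$ real forms injectively into the set $K^\times\iota_w\varphi$, and hence onto it. By Lemma 6, $\varphi$ is one of them.

**The case $c=1$** follows from the case $c=0$ and Lemma 6. ∎
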